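\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lem}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{On reduced fibres of complex Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

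\begin{abstract}
We determine the singularities of a projective Lagrangian fibration along a reduced fibre $F$ over a point of arbitrary codimension, under a condition on general singular points of $F$. At every point of $F$ the fibration is, up to smooth factors, a product of relative compactified Jacobians of plane curve singularities. If $F$ is integral and principally polarized, the condition asks only that each component of the critical locus contain a hypersurface point of $F$. An integral principally polarized fibre consists of finitely many orbits exactly when it is of this kind and the curve singularities are of type $A$, $D$ or $E$.
\end{abstract}
\maketitle

\section{Introduction}

We work in the following setting.

\begin{defn}
Let $(X,\omega)$ be a holomorphic symplectic manifold of dimension $2n$ and $B$ a complex manifold. A Lagrangian fibration is a flat projective morphism $f:X\to B$ with connected fibres whose smooth fibres are Lagrangian. We write $Z$ for its critical locus, $D=f(Z)$ for its discriminant, and $\crk(y)$ for the corank of $df$ at $y$.
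\end{defn}

\noindent{\sc Remark.\quad}
The Hamiltonian flows define an action of $T_b^*B$ on the fibre $X_b$. The orbit of $y$ has dimension $n-\crk(y)$, and the fibre has embedding dimension $n+\crk(y)$ at $y$.

\medskip
For $n=1$ the singular fibres form Kodaira's list \cite{Ko}. The fibres over general points of $D$ were classified by Matsushita \cite{M1,M2} and Hwang--Oguiso \cite{HO}, and in a wider setting by Kim \cite{Ki}. Over the other points of $D$, the group generated by the flows is well understood \cite{AF,CKS}. To our knowledge, however, local models for $f$ are available there only at nondegenerate critical points, which are products of nodes \cite{V,Zu}, or when the fibration is already known to come from a family of curves, as in \cite{Ma,I}.

In this note we recover curves from the singularities of one fibre in codimension one, and show that they govern all its singularities. The smooth fibres are not assumed to be Jacobians.

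From now on $B$ is a germ at $0$, and $F=f^{-1}(0)$ is reduced. Let $x\in F$ have corank one. By Darboux's theorem for commuting functions there are coordinates $(u,p)\in\C\times\C^{n-1}$ on $B$ and $(s,p,q)\in\C^2\times\C^{n-1}\times\C^{n-1}$ at $x$ with
\begin{equation}\label{normal}
\omega=ds_1\wedge ds_2+\sum dp_j\wedge dq_j,\qquad f=(h(s,p),\,p).
\end{equation}
We call a Milnor representative $\cC\to B$ of $\{q=0\}$ the {\it slice\/} at $x$, and write $C_b$ for its fibres. The germ $(F,x)$ is the product of $\C^{n-1}$ and the plane curve singularity $C=C_0$.

\begin{defn}
A point $x$ of corank one is primitive if, for general $b\in D$, no flow carries a branch of $X_b$ at a singular point of $C_b$ to a different such branch. The fibre $F$ is planar if every irreducible component of $Z$ contains a point of $F$ of corank one.
\end{defn}

\begin{thm}\label{main}
Assume that every component of $Z$ contains a primitive point of $F$. Then there are primitive points $x_1,\dots,x_l\in F$ such that each component of $Z$ contains exactly one of them. Let $\cC_i\to B$ be their slices, with central fibres $C_i$. For every $y\in F$ there are torsion-free $\cO_{C_i}$-modules $I_i$ of rank one with the following properties.
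\begin{enumerate}
\item The completion of $X$ at $y$ is isomorphic over $B$ to the product of a smooth germ of dimension $n-\crk(y)$ and the miniversal deformation space of $(I_1,\dots,I_l)$ on the families $\cC_i\to B$.
\item $\crk(y)=\sum_i\dim \End(I_i)/\cO_{C_i}$.
\end{enumerate}
\end{thm}

Let $\bar J_i$ be the compactified Jacobian of an integral rational curve whose only singularity is $C_i$. By \cite{FGS}, the deformation spaces in (1) are the local models of relative compactified Jacobians. In particular, up to smooth factors, every singularity of $F$ is a singularity of $\prod\bar J_i$.

We call $F$ {\it principally polarized\/} if some $f$-ample line bundle $L$ has $L^n\cdot F=n!$. For integral fibres of this kind, primitivity is automatic.

\begin{thm}\label{principal}
Let $F$ be integral and principally polarized. Then every point of corank one is primitive, so Theorem \ref{main} applies whenever $F$ is planar. In that case, let $C_i$ have $r_i$ branches and delta invariant $\delta_i$.
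\begin{enumerate}
\item At some point of $F$, every $I_i$ is the normalization of $\cO_{C_i}$.
\item The smooth locus of $F$ is an extension of an abelian variety by a commutative affine group of dimension $\sum\delta_i$ and toric rank $\sum(r_i-1)$.
\end{enumerate}
\end{thm}

Kodaira's reduced fibres are finite unions of orbits. In higher dimension this property, which corresponds to the pyramidal condition of \cite{GS}, leads to Dynkin diagrams.

\begin{cor}\label{ADE}
An integral principally polarized fibre is a finite union of orbits if and only if it is planar and every $C_i$ is of type $A_m$, $D_m$, $E_6$, $E_7$ or $E_8$.
\end{cor}

For reducible fibres and arbitrary polarizations, Lemmas \ref{resolution} and \ref{criterion} below give the next statement.

\begin{cor}
Theorem \ref{main} applies if the critical scheme of $f$ is smooth at the general points of $\Sing F$. It also applies if $F$ has only nodes and cusps in codimension one. Such a fibre is everywhere locally a product of nodes, cusps and a smooth germ.
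\end{cor}

\noindent{\sc Remark.\quad}
Every collection $C_1,\dots,C_l$ occurs in Theorem \ref{principal}. Indeed the compactified Jacobian of any integral locally planar curve is a fibre of a Lagrangian fibration \cite[Section 5]{DQ}, and its theta divisor is ample \cite{So}. Every reduced fibre over a general point of $D$ satisfies the assumption of Theorem \ref{main} after a finite \'etale covering.

Our results are not a classification of all singular fibres. We do not treat non-reduced or non-planar fibres, and we determine the local structure of $F$ rather than its global isomorphism class.

\medskip
Section 2 contains the preparations. Section 3 proves the key proposition, which says that certain divisorial sheaves on $\cC\times_BX$ are Cohen--Macaulay. In Section 4 we construct these sheaves and deduce Theorem \ref{main}. Section 5 treats principal polarizations.

\section{Preliminary}

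\noindent(2.1) We begin with the critical locus. Let $\cT$ be the cokernel of $df$. After shrinking $B$, all fibres are reduced.

\begin{lem}\label{resolution}
\begin{enumerate}
\item The Hamiltonian vector fields give a resolution
$$0\to f^*\Omega_B\to T_X\xrightarrow{df}f^*T_B\to\cT\to0 .$$
Hence $\cT$ is Cohen--Macaulay of codimension two, and $\omega$ induces an isomorphism $\cT\cong{\mathcal E}xt^2(\cT,\cO_X)$.
\item The image of $\{\crk\ge j\}$ has codimension at least $j$. Each component of $Z$ maps onto a hypersurface and contains a component of $\Sing F$ of dimension $n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex of vector bundles in (1) has length two and is exact off $Z$. Since $Z$ has codimension at least two, it is a resolution by the acyclicity lemma. The form $\omega$ identifies it with its dual. The first claim of (2) is Sard's theorem. The second holds because $Z$ has pure dimension $2n-2$ and fibres of dimension at most $n-1$.
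\end{proof}

\noindent(2.2) We recall the reduced fibres over a general point $b\in D$ (\cite[Theorems 1.3 and 1.4]{HO}, \cite[Theorem 1.1]{Ki}). There are two cases.
\begin{itemize}
\item[(I)] $X_b$ has normal crossings along finitely many disjoint compact orbits. Its dual graph is a cycle, possibly a loop.
\item[(II)] $X_b$ is a finite quotient of the product of a Kodaira curve of type $II$, $III$ or $IV$ and an abelian variety, on which the group acts by translations. Thus $\Sing X_b$ is one orbit. The flows permute transitively those branches along it which belong to a given component.
\end{itemize}
Let $X_t$ be a nearby smooth fibre and $\Lambda=H_1(X_t,\Q)$. Let $\theta$ be the polarization form on $\Lambda$ and $T$ the local monodromy. Let $M$ be the Milnor fibre of the slice at a singular point of $X_b$. We write $\iota$ for maps to $\Lambda$ induced by inclusion.

\begin{lem}\label{monodromy}
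We have $\im(T-1)=\iota H_1(M,\Q)$.

In case {\rm(I)} this space is spanned by the vanishing cycle $v\neq0$. Moreover $\theta(v,\cdot)$ is a nonzero multiple of the class $v^\sharp\in H^1(X_t)$ pulled back from the generator of $H^1$ of the dual graph.

In case {\rm(II)}, $\iota$ kills the boundary circles of $M$. It is injective on the two-dimensional part of $H_1(M,\Q)$ on which $T$ has no eigenvalue $1$.
\end{lem}

\begin{proof}
By the local invariant cycle theorem, $\im(T-1)$ is the kernel of the surjection $\Lambda\to H_1(X_b,\Q)$. So it contains $\iota H_1(M,\Q)$. The holomorphic one-form on $X_t$ corresponding to $\partial/\partial u$ restricts to $\pm ds_1\wedge ds_2/dh$ on $M$. This form has a nonzero period on the vanishing cycle in case (I). In case (II) it has a nonzero period on the two-dimensional part, which is irreducible under $T$.

In case (I), the Picard--Lefschetz formula shows that $T-1$ factors through $v^\sharp$. Hence it has rank one, and its kernel is both $\ker v^\sharp$ and $v^\perp$. In case (II), $T-1$ has rank two because $b_1(X_b)=2n-2$. Its image therefore contains no nonzero invariant vector, and the boundary circles map to zero.
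\end{proof}

\begin{lem}\label{criterion}
In case {\rm(I)} no flow exchanges the two branches at a singular point. A point $x\in\Sing F$ is primitive if the critical scheme is smooth at $x$, or if $x$ has corank one and $C$ is a node or a cusp.
\end{lem}

\begin{proof}
A covector conormal to $D$ gives a vector field which vanishes along the singular orbit and has opposite nonzero eigenvalues on the two branches. The flows commute with it, which proves the first claim. If $C$ is a node or a cusp, then $C_b$ has at most one singular point, so $x$ is primitive.

Suppose the critical scheme is smooth at $x$. Then $\crk(x)=1$, and the differentials of $h_i=\partial h/\partial s_i$, $i=1,2$, are independent. So general singular curves $C_b$ are nodal, and $(p,\partial h/\partial p)$ is an immersion on $\{h_1=h_2=0\}\subset\cC$. Distinct singular points of $C_b$ thus have distinct images of $df$. They cannot lie on one orbit.
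\end{proof}

\noindent(2.3) Let $Y$ be a hypersurface in a manifold and $V\subset Y$ an analytic subset of codimension $k$. The local cohomology sheaves ${\mathcal H}^i_V$ of $\cO_Y$, $\Z$ and $\Z/e$ vanish for $i<k$. For the last two see \cite{HL}. If $Y$ is smooth in codimension two, every line bundle on $Y_{\rm reg}$ extends to a coherent reflexive sheaf \cite{Si}.

\begin{lem}\label{classes}
Let $Y$ be a hypersurface germ, smooth in codimension two.
\begin{enumerate}
\item The class group of $Y$ injects into $H^2(Y_{\rm reg},\Q)$.
\item Suppose a class is trivial, or divisible by $e$, at the general points of the codimension three components of $\Sing Y$. Then it is trivial, or divisible by $e$, respectively.
\item If $V$ has codimension at least five, a compatible system of local classes on $Y\setminus V$ comes from a class on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from $H^1(Y_{\rm reg},\cO)=H^1(Y_{\rm reg},\Z/e)=0$. In (2), the Chern class, or its reduction modulo $e$, is a section of ${\mathcal H}^3_{\Sing Y}$ supported in codimension at least four. Hence it vanishes, and we apply (1) or the Kummer sequence. The obstruction in (3) lies in $H^2(Y\setminus V,\cO^*)$, which is zero by the exponential sequence.
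\end{proof}

\section{Adapted sheaves}

\noindent(3.1) Let $x\in F$ have corank one and slice $\cC$. We put
$$Y=\cC\times_BX=\{W=0\}\subset\C^2\times X,\qquad W=h(s,p)-u .$$
A singular point of $Y$ is a pair of critical points, so $Y$ is smooth in codimension two.

Let $c$ be a singular point of $C_b$ and $z$ a point of its orbit. The flow of a closed one-form on $B$ identifies $(X,z)$ symplectically with $(X,c)$. It gives coordinates $(s',p,q)$ at $z$ in which (\ref{normal}) holds. We call the Weil divisor $\{s=s'\}$ of $Y$ a {\it graph\/} at $(c,z)$.

Fix $y\in F$. We write $\cO=\cO_{X,y}$, $S=\cO\{s_1,s_2\}$ and $R=S/(W)$.

\begin{defn}
A reflexive $R$-module $\cP$ of rank one is adapted if there is a set of codimension three components of $\Sing Y$ at $(x,y)$, called marked, such that:
\begin{enumerate}
\item they map bimeromorphically onto distinct components of $(Z,y)$;
\item $\cP$ is isomorphic to the ideal of a graph at their general points;
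\item $\cP$ is invertible at the general points of the other codimension three components.
\end{enumerate}
\end{defn}

\begin{prop}\label{key}
Let $\cP$ be adapted, $\fa=\Fitt_1\cP$ and $A=R/\fa$.
\begin{enumerate}
\item $\cP$ is a maximal Cohen--Macaulay module.
\item The support of $A$ is the union of the marked components. The map $\partial\mapsto\partial W$ on $f^*T_B$ induces a split surjection $\cT_y\to A$ of $\cO$-modules.
\item Let $\Phi$ be a square matrix presenting $\cP$ over $S$, with $\det\Phi=W$ and adjugate $\Phi^{\rm ad}$. Then $\Psi\mapsto\tr(\Psi\Phi^{\rm ad})$ induces an isomorphism $\Ext^1_S(\cP,\cP)\cong\fa$.
\end{enumerate}
\end{prop}

The module $\cP$ plays the role of the restriction to the curve of Arinkin's Poincar\'e sheaf \cite{Ar}.

\medskip
\noindent(3.2) We prepare two lemmas. The first adapts an idea of Auslander \cite{Au}, developed in \cite{HW,Ce}: freeness can be detected by the depth of the endomorphism sheaf.

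\begin{lem}\label{auslander}
Let $S'$ be a regular local $\C$-algebra with punctured spectrum $U'$. Let $R'=S'/(W)$ be normal of dimension $m\ge3$, and $\cP$ a reflexive $R'$-module which is Cohen--Macaulay off the closed point. If $\Ext^2_{U'}(\cP,\cP)=0$, then $\cP$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
After completion we may assume that $S'=S_0[[w]]$, where $S_0$ is a power series ring in $m$ variables over a field, and that $W$ is a Weierstrass polynomial in $w$. Then $\cP$ is a reflexive $S_0$-module. It defines a vector bundle ${\mathcal E}$ on the punctured spectrum $U_0$ of $S_0$. Resolving $\cP$ by the endomorphism $w\otimes1-1\otimes w$ of $S'\otimes_{S_0}\cP$, we obtain an exact sequence
$$H^1(U_0,{\mathcal E}nd\,{\mathcal E})\xrightarrow{[w,\cdot]}H^1(U_0,{\mathcal E}nd\,{\mathcal E})\to\Ext^2_{U'}(\cP,\cP)=0 .$$
The first group has finite length. Left and right multiplication by $w$ commute and act nilpotently on it. So $[w,\cdot]$ is nilpotent and surjective, and the group vanishes.

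Consequently every partial derivative of $S_0$ lifts to ${\mathcal E}$, and hence to $\cP$. The Fitting ideals of $\cP$ over $S_0$ are stable under these derivations, so each is zero or the unit ideal. Thus $\cP$ is free over $S_0$.
\end{proof}

We shall use the change of rings sequence
\begin{multline}\label{change}
0\to\Ext^1_R(\cP,\cP)\to\Ext^1_S(\cP,\cP)\to R\xrightarrow{\chi}\Ext^2_R(\cP,\cP)\\
\to\Ext^2_S(\cP,\cP)\to\Ext^1_R(\cP,\cP),
\end{multline}
where $\chi$ is the Eisenbud operator \cite{E}. Let $V$ be the regular locus of ${\rm Spec}\,R$, and let $\eta\in H^2(V,\cO_V)$ be the restriction of $\chi(1)$. Since $R$ is Cohen--Macaulay, $H^1(V,\cO_V)=0$, and all associated primes of $H^2(V,\cO_V)$ have height three.

Let $\fa'$ be the intersection of the height three primary components of $\fa$, and $A'=R/\fa'$. This is a finite $\cO$-algebra supported on the marked components. By duality, the submodule of $H^2(V,\cO_V)$ annihilated by $\fa'$ is
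$$\omega_{A'}:=\Ext^3_R(A',R)=\Ext^2_\cO(A',\cO).$$

\begin{lem}\label{sandwich}
The class $\eta$ lies in $\omega_{A'}$ and generates it freely over $A'$. The map $\partial\mapsto\partial W$ induces a split surjection $\varphi:\cT_y\to A'$.
\end{lem}

\begin{proof}
We first compute at a general point of a marked component. By flatness this suffices for statements at its generic point. Put $\sigma_i=s_i-s_i'$ and write $W=\sigma_1g_1+\sigma_2g_2$. Then $g_i$ is congruent to $h_i=\partial h/\partial s_i$ modulo $(\sigma_1,\sigma_2)$, so $\sigma_1,\sigma_2,g_1,g_2$ is a regular sequence. Thus $(Y,\cP)$ is a flat pull-back of the ordinary double point in $\C^4$ together with the ideal of a plane.

For that ideal, $\Ext^2$ is one-dimensional and generated by $\chi(1)$. It injects into $H^2$ of the punctured spectrum, because the ideal has depth three. After pulling back, $A'=\cO/(h_1,h_2)$, the module $\Ext^2_R(\cP,\cP)$ is annihilated by $\fa'$, and $\eta$ is a nonzero constant multiple of the residue symbol
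$$\begin{bmatrix}ds_1\wedge ds_2\\ \sigma_1,\sigma_2,g_1,g_2\end{bmatrix}
=\pm\begin{bmatrix}1\\ h_1,h_2\end{bmatrix}\in\Ext^2_\cO(A',\cO).$$

By (\ref{normal}), the resolution in Lemma \ref{resolution} is here the orthogonal sum of the Koszul complex of $(h_1,h_2)$ and an exact complex. So $\varphi$ is well defined and bijective at this point, with $\varphi(\partial/\partial u)=-1$. The self-duality of $\cT$ sends $\partial/\partial u$ to the same residue symbol, up to sign.

Since $A'$ and $H^2(V,\cO_V)$ have no embedded primes, $\varphi$ is well defined on $\cT_y$, and $\eta\in\omega_{A'}$. Consider the composition
$$\psi:\ \omega_{A'}\xrightarrow{\varphi^*}\Ext^2_\cO(\cT_y,\cO)\cong\cT_y\xrightarrow{\varphi}A'.$$
At each generic point of its support over $\cO$, the ring $A'$ is a quotient of $\cO$. This is where condition (1) of the definition is used. Hence $\psi$ is $A'$-linear and injective, first at these points and then everywhere.

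The element $\psi(\eta)$ is a nonzero constant on each marked component, so it is a unit of the local ring $A'$. Therefore $\psi$ is an isomorphism, which gives both assertions.
\end{proof}

\noindent(3.3) {\sc Proof of Proposition \ref{key}.\quad}
Suppose that $\cP$ is not Cohen--Macaulay. Localize $R$ and $S$ at a minimal prime where this fails. That prime has height at least four in $R$. Let $U$ and $U'$ be the punctured spectra of the localized rings $R$ and $S$.

The sheaf $\cP$ has depth at least three along $U\setminus V$. So the restriction
$$\Ext^i_U(\cP,\cP)\to H^i(V,\cO_V)$$
is injective for $i\le2$. In particular $\Ext^1_U(\cP,\cP)=0$. For $i=2$ the image is annihilated by $\fa'$, since this holds at every prime of height three. It therefore lies in $\omega_{A'}$. By Lemma \ref{sandwich}, $\Ext^2_U(\cP,\cP)$ is generated by $\chi(1)$.

The sequence (\ref{change}), taken on $U$, now gives $\Ext^2_{U'}(\cP,\cP)=0$. This contradicts Lemma \ref{auslander}, and (1) is proved.

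We return to the original ring $R$. By (1), the same depth argument gives $\Ext^1_R(\cP,\cP)=0$ and $\Ext^2_R(\cP,\cP)\subset H^2(V,\cO_V)$. So (\ref{change}) identifies $\Ext^1_S(\cP,\cP)$ with the annihilator $\fa'$ of $\eta$.

The map in (\ref{change}) sends the class of a matrix $\Psi$ to the endomorphism of $\cP$ induced by $\pm\Psi\Phi^{\rm ad}$. As $\Phi^{\rm ad}$ has rank one over $R$, this is multiplication by $\pm\tr(\Psi\Phi^{\rm ad})$. Its image is the ideal $\fa$ of entries of $\Phi^{\rm ad}$. Hence $\fa=\fa'$, and (2) and (3) follow. \qed

\section{Classification of fibres with primitive points}

\noindent(4.1) The next proposition supplies the sheaves to which Proposition \ref{key} is applied. Let $Z_x$ be the union of the components of $Z$ through $x$, and $D_x=f(Z_x)$. Over a general point $b\in D_x$, the set $Z_x$ is the union of the orbits of the singular points of $C_b$.

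\begin{prop}\label{existence}
Let $x$ be primitive and $y\in F$. There is an adapted module at $(x,y)$ whose marked components consist, over general points of $D_x$, of the pairs $(c,z)$ with $z$ in the orbit of $c$. Their image in $X$ is the germ $(Z_x,y)$.
\end{prop}

\noindent(4.2) We first compare the topology of the slice with that of $f$. Put $H=H_1(C_t,\Z)$. The Milnor fibres $M_c$ of the singular points over a general line $p={\rm const}$ give a decomposition $H=\bigoplus H_1(M_c,\Z)$. It refines to a basis of vanishing cycles whose Dynkin diagram is connected \cite{AGV}.

\begin{lem}\label{lattice}
Let $x$ be primitive, and assume that $C$ is not a node.
\begin{enumerate}
\item For general $b\in D_x$, every singular orbit of $X_b$ meets $C_b$. Distinct components of $C_b$ lie on distinct components of $X_b$.
\item There is an integer $d\ne0$ with $\theta(\iota w,\iota w')=d\,(w\cdot w')$ on $H$.
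\end{enumerate}
\end{lem}

\begin{proof}
The rank of $H$ is at least two, so no vanishing cycle lies in its radical.

Consider case (I). The value of $v^\sharp$ on a loop counts its passages through any one singular orbit $O$. If $O$ meets $C_b$, it does so at a single node $c$, and $v^\sharp(\iota w)=\pm w\cdot v_c$. If $O$ misses $C_b$, then $v^\sharp(\iota w)=0$ for all $w$. The first case occurs for some $O$, so the second never does.

After orienting the $v_c$, the numbers $w\cdot v_c$ are thus all equal. They are the coefficients of the image of $w$ in the cycle space of the dual graph of $C_b$, and $H$ surjects onto that space. So this connected graph is a cycle. Its map to the dual graph of $X_b$ is bijective on edges, hence on vertices.

In case (II), primitivity shows that $C_b$ has a single singular point $c$, whose branches lie on distinct components of $X_b$. Every component of $C_b$ passes through $c$. This proves (1).

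We claim that in both cases there is $d_c\neq0$ with
$$\theta(\iota w,\iota w')=d_c\,(w\cdot w')\qquad(w\in H_1(M_c),\ w'\in H).$$
In case (I) this is Lemma \ref{monodromy}. In case (II) the boundary circles of $M_c$ separate $C_t$. So they lie in the radical of $H$, and $\iota$ kills them. Hence $H_\Q$ is the sum of a symplectic plane in $H_1(M_c,\Q)$ and the $T$-invariants, and this sum is orthogonal for both forms. By Lemma \ref{monodromy}, $\theta$ is nondegenerate on the image of the plane. The claim follows.

By antisymmetry, $d_c=d_{c'}$ whenever $H_1(M_c)$ and $H_1(M_{c'})$ pair nontrivially. The connectedness of the Dynkin diagram gives a common value $d$. It is an integer because $C_t$ has positive genus, so that $w\cdot w'=1$ for some $w,w'$.
\end{proof}

\begin{lem}\label{vertical}
Let $\Sigma$ be the restriction of $\cC$ to a small disk $\Delta$ transversal to $D_x$ at a general point $b$, and $Y'=\Sigma\times_\Delta\Sigma$. Suppose $\kappa\in H^2(Y'_{\rm reg},\Q)$ vanishes on $C_t\times C_t$. Then $\kappa$ is the sum of a class defined on $Y'$ and a combination of components of $C_b\times C_b$.
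\end{lem}

\begin{proof}
By the Wang sequence, over $\Delta\setminus b$ we have $\kappa={\rm pr}_1^*\alpha_1+{\rm pr}_2^*\alpha_2$ with $\alpha_j\in H^2(\Sigma\setminus C_b,\Q)$. The residue of $\kappa$ along the smooth part of $C_b\times C_b$ is zero. By the K\"unneth formula, both $\alpha_j$ have zero residue along the smooth part of $C_b$. So they extend to $\Sigma$ minus finitely many points, and then to the smooth surface $\Sigma$. After subtracting their pull-backs, $\kappa$ is supported on the central fibre.
\end{proof}

\noindent(4.3) {\sc Proof of Proposition \ref{existence}.\quad}
Suppose first that $C$ is a node. If $y\notin Z_x$ we take $\cP=R$, so let $y\in Z_x$. The action integral $\rho$ of the vanishing cycle is a holomorphic function on $B$, and a reduced equation of the smooth hypersurface $D_x$. Its Hamiltonian flow is periodic on the smooth fibres, so it defines a circle action on $X$.

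The fixed locus contains $Z_x$ and lies in $Z$. Linearizing the action, we see that $Z_x$ is smooth and that $\rho\circ f=\xi\zeta$ in suitable coordinates at $y$. Thus $Y$ is the product of an ordinary double point and a smooth germ. One of the two generators of its class group is the required module.

Now suppose that $C$ is not a node. Choose a section of $f$ through a smooth point of $F$. It makes the generic fibre an abelian variety over the fraction field of $\cO_{B,0}$. Pull back a divisor of class $\theta$ by $(c,z)\mapsto z-c$, and let $\Theta$ be the closure in $Y$.

On $C_t\times C_t$, the class of $\Theta$ is $\pm\iota^*\theta$, and the class of the diagonal is the intersection form up to sign. By Lemma \ref{lattice} (2), and after adjusting the sign of $d$, Lemma \ref{vertical} applies to $[\Theta]-d\,[{\rm diagonal}]$. By Lemma \ref{lattice} (1), each component of $C_b\times C_b$ is cut out by a component of $C_b\times X_b$.

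We obtain a rational combination $N_b$ of components of $C_b\times X_b$ with the following property. At a pair $(c,c')$ of singular points of $C_b$, the local class of $\Theta-N_b$ is $d$ times the diagonal if $c=c'$, and zero otherwise. Averaging over the finite monodromy of the components along $D_x$ preserves this property. So we may assume that the $N_b$ come from a $\Q$-divisor $N$ on $Y$.

The flows on the second factor preserve the cohomology class of $\Theta-N$, and every singular orbit over $b$ meets $C_b$. Hence the local class of $\Theta-N$ at a singular point $(c,z)$ over $b$ is $d$ times a graph if $z$ is in the orbit of $c$, and zero otherwise. Choose $e>0$ such that $eN$ is integral. By Lemma \ref{classes}, the class $-e(\Theta-N)$ is uniquely divisible by $ed$ at $(x,y)$. Let $\cP$ be the quotient. It has the required local classes, and the marked pairs map generically injectively to $Z$ because $x$ is primitive. \qed

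\medskip
\noindent(4.4) {\sc Proof of Theorem \ref{main}.\quad}
Let $x$ be primitive and $x'\in Z_x\cap F$ of corank one. By Propositions \ref{key} and \ref{existence}, the cyclic module $\cT_{x'}$ has a nonzero direct summand with support $Z_x$. A cyclic module over a local ring is indecomposable, so every component of $Z$ through $x'$ lies in $Z_x$. Thus the sets $Z_x$, for primitive $x$, either coincide or have no common component. This gives the points $x_1,\dots,x_l$.

Fix $y\in F$. Let $\cP_i$ be the adapted module at $(x_i,y)$, and use the notation of Proposition \ref{key} with an index $i$. The $A_i$ are direct summands of the Cohen--Macaulay module $\cT_y$, and their supports partition the components of $(Z,y)$. The map $\cT_y\to\bigoplus A_i$ is therefore surjective. It is generically bijective, so
\begin{equation}\label{sum}
\cT_y\cong\bigoplus A_i .
\end{equation}

Being maximal Cohen--Macaulay, $\cP_i$ is flat over $\cO$. Its fibre $I_i$ at $y$ is a torsion-free $\cO_{C_i}$-module of rank one. So the $\cP_i$ define a morphism over $B$ from the completion of $X$ to the miniversal deformation space ${\mathcal M}$ of $(I_1,\dots,I_l)$.

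We compute its differential. Define ${\mathcal K}$ by the sequence
$$0\to{\mathcal K}\to f^*T_B\oplus\bigoplus\Ext^1_{S_i}(\cP_i,\cP_i)\to\bigoplus R_i\to0,$$
in which $(\partial,\Psi_i)$ goes to $(\partial W_i-\tr(\Psi_i\Phi_i^{\rm ad}))_i$. By Proposition \ref{key} (3) and (\ref{sum}), the last map is surjective, and the first projection identifies ${\mathcal K}$ with $\im(df)=T_X/f^*\Omega_B$.

The $R_i$ are flat over $\cO$, so the sequence stays exact after tensoring with $\C(y)$. Each $\Ext^1$ is the cokernel of $(\alpha,\beta)\mapsto\alpha\Phi_i+\Phi_i\beta$, so it commutes with this base change. A first order deformation $\Phi_i+\varepsilon\Psi_i$ of $I_i$ is a module on the curve $W_i+\varepsilon\,\partial W_i=0$ exactly when its determinant defines that curve. Therefore ${\mathcal K}\otimes\C(y)$ is the tangent space of ${\mathcal M}$.

The differential is thus the natural map $T_yX\to(T_X/f^*\Omega_B)\otimes\C(y)$. It is surjective, and its kernel is the tangent space of the orbit. Since $X$ is smooth, so is ${\mathcal M}$, and the morphism is smooth of relative dimension $n-\crk(y)$. This proves (1).

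By (\ref{sum}), $\crk(y)$ is the sum of the colengths of the ideals $\Fitt_1I_i=I_iI_i^{-1}$. The dual of $I_iI_i^{-1}$ over the Gorenstein ring $\cO_{C_i}$ is $\End(I_i)$. This gives (2). \qed

\section{Classification of principally polarized fibres}

\noindent(5.1) Throughout this section $F$ is integral, and $L$ is $f$-ample with $L^n\cdot F=n!$. After shrinking $B$, all fibres are integral. The main step is the following.

\begin{prop}\label{automatic}
Every point of $F$ of corank one is primitive.
\end{prop}

Let $G$ be the Zariski closure of the group of flows in ${\rm Aut}^0F$. It is commutative, and acts faithfully with the dense orbit $F_{\rm reg}$. So it acts simply transitively on $F_{\rm reg}$, and it coincides with the group of flows.

\medskip
\noindent(5.2) We need a bound on degrees and a freeness criterion.

\begin{lem}\label{volume}
Let $\Sigma\subset F$ be the closure of an orbit of dimension $e$. An equivariant resolution of $\Sigma$ contains a compact orbit $O'$, of some dimension $a$, which is finite over an orbit in $\Sigma$ and satisfies
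$$L^e\cdot\Sigma\ \ge\ \binom ea\,L^a\cdot O'\ \ge\ \frac{e!}{(e-a)!}.$$
\end{lem}

\begin{proof}
Let $G'$ be the quotient of $G$ acting faithfully on $\Sigma$. It is an extension of an abelian variety $G''$, of dimension $a$, by a connected affine group. The resolution maps equivariantly onto $G''$, with a smooth rational fibre $\Sigma_0$.

The affine group has a fixed point in $\Sigma_0$, whose orbit $O'$ is isomorphic to $G''$. Stabilizers of a faithful action are affine, so $O'$ is finite over its image. As a real Lie group $G'$ splits over $G''$. The resolution is therefore homeomorphic to $O'\times\Sigma_0$. Since $H^1(\Sigma_0,\Q)=0$, the K\"unneth formula gives
$$L^e\cdot\Sigma=\binom ea(L^a\cdot O')(L^{e-a}\cdot\Sigma_0).$$
The last factor is a positive integer, and $L^a\cdot O'$ is a positive multiple of $a!$.
\end{proof}

\begin{lem}\label{tor}
Let $\sigma_1,\sigma_2,g_1,g_2$ be a regular sequence in a regular local ring. Suppose that the quotient $(R,\fm)$ by $\sigma_1g_1+\sigma_2g_2$ is a domain of dimension at least five, and that $R/I$ is regular, where $I=(\sigma_1,\sigma_2)$. Let $\cQ$ be a maximal Cohen--Macaulay module of rank one which is free at every non-maximal prime containing $I$. Then $\cQ$ is free.
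\end{lem}

\begin{proof}
The periodic resolution of $I$ gives exact sequences
$$0\to I'\to R^2\to I\to0,\qquad 0\to I\to R^2\to I'\to0 .$$
These, and $0\to I\to R\to R/I\to0$, stay exact off the closed point after tensoring with $\cQ$. As $\cQ$ has depth at least five, we get for $i=0,1$
\begin{multline*}
H^i_\fm(\cQ/I\cQ)\cong H^{i+1}_\fm(\cQ\otimes I)\cong H^{i+2}_\fm(\cQ\otimes I')\\
\cong H^{i+3}_\fm(\cQ\otimes I)\cong H^{i+2}_\fm(\cQ/I\cQ).
\end{multline*}
On the punctured spectrum of $R/I$, the module $\cQ/I\cQ$ is invertible, hence trivial. Since $\dim R/I\ge4$, the last group vanishes. So $\cQ/I\cQ$ has depth at least two, and is therefore isomorphic to $R/I$. By Nakayama's lemma $\cQ$ is cyclic, hence free.
\end{proof}

\noindent(5.3) {\sc Proof of Proposition \ref{automatic}.\quad}
Let $b\in D$ be general. Since $X_b$ is irreducible, it has a single singular orbit $O_b$. Lemma \ref{volume}, applied to $\Sigma=X_b$, gives
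$$n!\ \ge\ n\deg(O'/O_b)\,L^{n-1}\cdot O_b .$$
Hence $L^{n-1}\cdot O_b=(n-1)!$ and $\deg(O'/O_b)=1$. In case (II) this degree is at least the number of branches. So the transversal singularity along $O_b$ is a node or a cusp. By Lemma \ref{criterion}, a point of corank one is then primitive exactly when each general singular curve of its slice has only one singular point.

Let $x$ have corank one. Let $K=\{h_1=h_2=0\}$ be the critical locus of its slice. It is a complete intersection of dimension $n-1$, finite over $B$. Let $E$ be the union of the $(n-1)$-dimensional components of $K\times_BK$. The non-primitive points of $K$ form the nowhere dense analytic set
$$K'=\{c:\ (c,c)\mbox{ lies on a non-diagonal component of }E\}.$$

Suppose $K'\ne\emptyset$. We move $x$ to a general point of a component of $K'$, of codimension $k\ge1$ in $K$, and pass to germs there. Then $K'$ embeds in $B$ and is the full preimage in $K$ of its image.

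\smallskip
\noindent(5.3.1) We bound the number $m$ of singular points of $C_b$, for $b$ general in a component of $D_x$. Let $\Sigma$ be the closure of the orbit of $x$. Near $x$, the orbit $O_b$ consists of $m$ parallel polydisks. So as $b\to0$ along an arc, its limit cycle contains $m\Sigma$.

The set $f(K')$ has codimension $k+1$. By Lemma \ref{resolution} (2), all orbits in the fibre through $x$ have dimension at least $n-1-k$. Lemma \ref{volume} yields
$$(n-1)!\ \ge\ m\,L^{n-1}\cdot\Sigma\ \ge\ m\,\frac{(n-1)!}{k!}.$$
Thus $m\le k!$. Since $m\ge2$ for some component, we have $k\ge2$.

\smallskip
\noindent(5.3.2) Let $(c,c')\in E$ with $c\notin K'$. Apply Propositions \ref{key} and \ref{existence} to the primitive point $c$ and to $y=c'$. We get an adapted module whose algebra $A$ has support $E\times\C^{n-1}$. This algebra is a nonzero direct summand of the cyclic module $\cT_{c'}$, so it equals $\cT_{c'}$. Hence the second projection $E\to K$ is a local homeomorphism at $(c,c')$.

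It follows that $E\to K$ is a finite covering over $K\setminus K'$, with the diagonal as one sheet. Since $K$ is a complete intersection, $K\setminus K'$ is $(k-2)$-connected \cite{HL}. If $k\ge3$ the covering is therefore trivial. If $k=2$ it has degree two by (5.3.1), and is again trivial. Choose a sheet $E_1$ other than the diagonal.

\smallskip
\noindent(5.3.3) The set $V=\{(c,c):c\in K'\}\times\C^{n-1}$ has codimension $k+3\ge5$ in $Y$. On $Y\setminus V$, take the classes of the adapted modules of (5.3.2) along $E_1\times\C^{n-1}$, and the trivial class elsewhere. By Lemma \ref{classes} these are compatible, and they come from a reflexive module $\cQ$ at $(x,x)$.

This module is adapted, since $E_1$ is a single sheet. By Proposition \ref{key} it is maximal Cohen--Macaulay, and it is not free along $V$. On the other hand, it is free along the graph $\{s=s'\}$ outside $V$, because $E_1$ misses the diagonal. Lemma \ref{tor}, applied at the generic point of $V$, gives a contradiction. \qed

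\medskip
\noindent(5.4) {\sc Proof of Theorem \ref{principal}.\quad}
The first assertion is Proposition \ref{automatic}. Let $F$ be planar. Choose coordinates $(u,p)$ for which (\ref{normal}) holds at every $x_i$, a general line $p={\rm const}$, and a distinguished system of paths on it.

Over each critical value on this line, exactly one slice is singular. It has exactly one singular point $c$, a node or a cusp. Let $T_c$ be the monodromy on $\Lambda$. By Lemma \ref{monodromy}, $H_1(M_c,\Q)\cong\im(T_c-1)$. The dimensions of these spaces add up to the total Milnor number $\mu=\sum(2\delta_i-r_i+1)$.

We claim that the map
$$\Lambda\to\bigoplus_c\im(T_c-1),\qquad\lambda\mapsto(T_c\lambda-\lambda)_c$$
is surjective. Let $\gamma$ be a path in the Milnor fibre $C_{i,t}$ with ends on the boundary. Since $F_{\rm reg}$ is connected, we can close $\gamma$ by a path in $F_{\rm reg}$ pushed into $X_t$. On that path all monodromies act trivially. For the resulting loop $\lambda$, the class $T_c\lambda-\lambda$ is the variation of $\gamma$ at $c$ if $c\in\cC_i$, and zero otherwise. These variations map $H_1(C_{i,t},\partial C_{i,t})$ isomorphically onto $\bigoplus_{c\in\cC_i}H_1(M_c)$ \cite{AGV}. The claim follows.

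So the common fixed space $\Lambda_0$ of the $T_c$ has dimension $2n-\mu$. Its orthogonal complement $\sum\im(T_c-1)$ has dimension $\mu$. Hence $\bigoplus H_1(C_{i,t},\Q)\to\Lambda$ is injective.

Let $a$ be the dimension of the abelian quotient of $G$, and $\tau$ the toric rank. The space $H_1(F_{\rm reg},\Q)$ has dimension $2a+\tau$. It injects into $\Lambda_0$, because the periods of a loop vary continuously. Thus $2a+\tau\le2n-\mu$.

The small loops on the branches of the $C_i$ go to the boundary circles of the $C_{i,t}$. So they span a space of dimension $\sum(r_i-1)$. They vanish in the abelian quotient, since the map to it extends in codimension one on the normalization of $F$. Hence $\tau\ge\sum(r_i-1)$, and therefore $a\le n-\sum\delta_i$.

Let $y_0\in F$ be fixed by the affine part of $G$. By Theorem \ref{main} (2),
$$\sum\delta_i\ \le\ n-a\ \le\ \crk(y_0)=\sum\dim\End(I_i)/\cO_{C_i}\ \le\ \sum\delta_i .$$
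All these inequalities are thus equalities. So each $\End(I_i)$ is the normalization of $\cO_{C_i}$, which proves (1). We also get $a=n-\sum\delta_i$ and $\tau=\sum(r_i-1)$, which proves (2). \qed

\medskip
\noindent(5.5) {\sc Proof of Corollary \ref{ADE}.\quad}
The fibre $F$ is a finite union of orbits if and only if $\{\crk\ge j\}$ has codimension at least $j$ in $F$ for every $j$. By Lemma \ref{resolution} (2) this forces $F$ to be planar. So we may assume that $F$ is planar.

The same criterion holds for the action of the product of the generalized Jacobians on $\prod\bar J_i$, with $\crk$ replaced by $\sum\dim\End(I_i)/\cO_{C_i}$. On both sides the loci in question are the Fitting loci of the sum of the algebras $R_i/\Fitt_1$ of the universal modules. They therefore correspond under Theorem \ref{main}. Hence the criterion for $\prod\bar J_i$ implies the criterion for $F$.

Conversely, every nonempty closed invariant subset of $\prod\bar J_i$ contains the unique fixed point, at which the modules are the normalizations. By Theorem \ref{principal} (1), the criterion for $F$ implies the criterion for $\prod\bar J_i$.

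Finally, the orbits in $\bar J_i$ correspond to the isomorphism classes of torsion-free $\cO_{C_i}$-modules of rank one. By Greuel and Kn\"orrer \cite{GK}, there are finitely many of them exactly when $C_i$ is of type $A$, $D$ or $E$. \qed

\end{document}
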